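# Short proofs of the McDowell–Wildon plethystic theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the main results of McDowell and Wildon's paper on modular plethystic isomorphisms, at full strength and from the definitions. Their first main theorem, the complementary partition isomorphism, follows with its explicit signs from evaluating one determinant in two ways. Their theorem on eight non-isomorphic hook modules follows from two short calculations with one unipotent matrix. This argument also repairs a gap in the original proof and settles a case that they left open.

## 1. Statements and previous work

Let $K$ be a field, and let $E=\langle X,Y\rangle$ be the natural module for $\mathrm{GL}_2(K)$. Write $\operatorname{Sym}_kV$ and $\operatorname{Sym}^kV$ for the invariants and coinvariants of $S_k$ on $V^{\otimes k}$. The Schur module $\nabla^\lambda V$ is defined in §2, and $\Delta^\lambda V=(\nabla^\lambda V^*)^*$.

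We use the standard identifications $(\operatorname{Sym}^kV)^*\cong\operatorname{Sym}_kV^*$ and $(\bigwedge^kV)^*\cong\bigwedge^kV^*$, and also $E^*\cong E$ for $\mathrm{SL}_2(K)$. All tableaux have strictly increasing columns, with no condition on the rows.

**Theorem A** ([MW, Theorem 1.2]). *Let $V$ be a $d$-dimensional representation of a group $G$ over $K$. Let $\lambda$ fit in a rectangle with $d$ rows and $s$ columns, and let $\lambda^\circ$ be its complement. Then*
$$\nabla^\lambda V\cong\nabla^{\lambda^\circ}V^*\otimes(\det V)^{\otimes s},\qquad e(t)\longmapsto(-1)^{S(t)}e(t^\circ)\otimes1 .$$
*Here $S(t)=\sum_{(i,j)}(t(i,j)-i)$, and column $s+1-j$ of $t^\circ$ is the complement in $\{1,\dots,d\}$ of column $j$ of $t$.*

Taking $G=\mathrm{SL}_2(K)$ and $V=\operatorname{Sym}^\ell E$ gives $\nabla^\lambda\operatorname{Sym}^\ell E\cong\nabla^{\lambda^\circ}\operatorname{Sym}_\ell E$, which is [MW, Corollary 1.3].

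**Theorem B** (Hermite reciprocity and the Wronskian isomorphism; [MW, Corollary 1.5, Theorem 1.4]). *For $\ell,m\ge1$ there are isomorphisms of $\mathrm{GL}_2(K)$-modules*
$$\operatorname{Sym}^\ell\operatorname{Sym}_mE\cong\operatorname{Sym}_m\operatorname{Sym}^\ell E,$$
$$\operatorname{Sym}_m\operatorname{Sym}^\ell E\otimes(\det E)^{\otimes m(m-1)/2}\cong\textstyle\bigwedge^m\operatorname{Sym}^{\ell+m-1}E .$$
*The second is the restriction of the map*
$$\zeta:\ \bigotimes_{j=1}^m X^{i_j}Y^{\ell-i_j}\longmapsto\bigwedge_{j=1}^mX^{i_j+m-j}Y^{\ell-i_j+j-1}.$$

**Theorem C** ([MW, Theorem 1.6]). *Let $K$ have characteristic $p$, and let $p\le a<b<q$ be powers of $p$. Put $n=(a+b+1)q+ab$, and suppose that $|K|>2n+1$. Then the eight $\mathrm{SL}_2(K)$-modules*
$$\nabla^{(r+1,1^c)}V,\qquad \Delta^{(r+1,1^c)}V,$$
*with $(r,c)\in\{(a,b),(b,a)\}$ and $V\in\{\operatorname{Sym}^{q+c}E,\operatorname{Sym}_{q+c}E\}$, are pairwise non-isomorphic.*

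This hypothesis on $|K|$ is slightly weaker than the one in [MW], since $2n=2(q+b)(a+b+1)-2b(b+1)$.

### Known proofs, and what is new

**Theorem A.** The proof in [MW, §3] presents both modules by Garnir relations. It tracks the signs of column-sorting permutations, shows that relations map to relations, and compares dimensions using the semistandard basis.

Earlier, Magyar [Ma, §2.3] proved such a duality for arbitrary diagrams. He works over an algebraically closed field and applies the inverse transpose to line bundles on products of Grassmannians.

The proof in §2 combines Magyar's idea of taking the inverse transpose with Jacobi's identity for complementary minors, which we prove. The simplification is that the two modules become *the same subspace* of one ring, with the same spanning set up to sign. We need no relations, basis theorem, dimension count or geometry, and we obtain exactly the map of [MW].

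Grinberg [Gr] also gives a less combinatorial proof of Theorem A, over commutative rings. I have not been able to consult that part of his note, so my comparison for Theorem A is with [MW] and [Ma] only.

**Theorem B.** Equivalent isomorphisms appear in [AFPRW, §3]. The simplest known proofs use multiplication by the Vandermonde determinant (Grinberg [Gr]; see also [GMSW]) and the fundamental theorem on symmetric polynomials (see [RS]). They already take only a few lines, and I do not improve on them. They are included in §3 for completeness.

**Theorem C.** The only earlier proof I know is [MW, §6]. It develops a calculus of "defect sets", using Lucas's theorem, tableau expansions, Garnir relations and the Wronskian isomorphism. The new proof in §4 needs none of these tools. From [MW] it keeps only the idea of moving the highest weight vector by a unipotent matrix.

Section 5 shows that the new proof covers cases in which the original argument fails. It also deduces that $\operatorname{Sym}^a\operatorname{Sym}^bE\not\cong\operatorname{Sym}^b\operatorname{Sym}^aE$. For $a=p$ odd, this was left open in [MW, §6.2].

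## 2. Proof of Theorem A

### The definition, written with minors

Fix a basis $v_1,\dots,v_d$ of $V$. By definition [MW, §2.1], $\nabla^\lambda V$ is the span in $(\operatorname{Sym}V)^{\otimes d}$ of the elements
$$e(t)=\sum_\sigma\operatorname{sgn}(\sigma)\bigotimes_i\prod_jv_{(t\sigma)(i,j)} .$$
Here $t$ runs over the $\lambda$-tableaux with entries in $\{1,\dots,d\}$, and $\sigma$ runs over the permutations of boxes that preserve each column.

Write $z_{ik}$ for $v_k$ in the $i$th tensor factor. Then $(\operatorname{Sym}V)^{\otimes d}$ is the polynomial ring $K[Z]$ in the entries of $Z=(z_{ik})$, and a matrix $g$ acts by $(gF)(Z)=F(Zg)$.

For $C\subseteq\{1,\dots,d\}$, let $[C]_Z$ be the minor of $Z$ on the first $|C|$ rows and the columns $C$, with $[\varnothing]_Z=1$. The sum defining $e(t)$ factors over the columns $C_1,\dots,C_s$ of $t$, some of which may be empty. This gives the classical formula (compare [Fu, §8.1])
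$$e(t)=[C_1]_Z\cdots[C_s]_Z. \tag{1}$$

### One determinant

Work in the field $K(Z)$, and write $Z^{-\mathsf T}$ for the inverse transpose. Let $W$ be the matrix whose $i$th row is $(-1)^{i-1}$ times row $d+1-i$ of $Z^{-\mathsf T}$.

The first $k$ of these signs multiply to $(-1)^{k(k-1)/2}$, which is the sign of reversing $k$ rows. Hence $[D]_W$ is the minor of $Z^{-1}$ on the rows $D$ and the last $|D|$ columns.

Let $C=\{c_1<\dots<c_k\}$ have complement $D$. Jacobi's identity says that
$$\det Z\cdot[D]_W=(-1)^{\sum_i(c_i-i)}\,[C]_Z. \tag{2}$$

To prove it, let $H$ consist of the first $k$ rows of $Z$, followed by the rows of the identity matrix indexed by $D$. Moving the columns $C$ to the front takes $\sum_i(c_i-i)$ adjacent transpositions and makes $H$ block triangular. So $\det H$ is the right side of (2).

On the other hand, $HZ^{-1}$ consists of the first $k$ rows of the identity matrix, followed by the rows of $Z^{-1}$ indexed by $D$. Its determinant is $[D]_W$. So $\det H$ is also the left side of (2).

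### The isomorphism

Define a linear map
$$\Theta:K[Z]\to K(Z),\qquad \Theta(F)=(\det Z)^s\,F(W).$$
It is injective, because $Z\mapsto Z^{-\mathsf T}$ and signed permutations of rows are invertible substitutions.

Replacing $Z$ by $Zg$ replaces $W$ by $Wg^{-\mathsf T}$. Therefore
$$g\,\Theta(F)=(\det g)^s\,\Theta(g^{-\mathsf T}F).$$
Since $g^{-\mathsf T}$ is the matrix of $g$ on $V^*$, the map $\Theta$ embeds $\nabla^{\lambda^\circ}V^*\otimes(\det V)^{\otimes s}$ in $K(Z)$ as a $G$-module.

Multiplying (2) over the $s$ columns of $t$ and using (1) gives
$$\Theta(e(t^\circ))=(-1)^{S(t)}e(t).$$
As $t\mapsto t^\circ$ is a bijection from $\lambda$-tableaux to $\lambda^\circ$-tableaux, the image of the embedding is $\nabla^\lambda V$. ∎

## 3. Proof of Theorem B

Identify $(\operatorname{Sym}^\ell E)^{\otimes m}$ with the polynomials in $K[X_1,Y_1,\dots,X_m,Y_m]$ that are homogeneous of degree $\ell$ in each pair $X_i,Y_i$. Then $\operatorname{Sym}_m\operatorname{Sym}^\ell E$ consists of those that are symmetric in the pairs. All modules in the theorem have dimension $\binom{\ell+m}{m}$, so it suffices to give equivariant injections.

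*Hermite reciprocity.* Multiplication of polynomials is an equivariant map
$$\operatorname{Sym}^\ell(\operatorname{Sym}_mE)\to\operatorname{Sym}_m\operatorname{Sym}^\ell E.$$
A basis of $\operatorname{Sym}_mE$ is given by $\sum_k\varepsilon_k\tau^k=\prod_i(\tau X_i+Y_i)$. The lexicographic leading monomial of $\varepsilon_k$ is $X_1\cdots X_kY_{k+1}\cdots Y_m$. So $X_j$ has exponent $n_j+\dots+n_m$ in the leading monomial of $\prod_k\varepsilon_k^{n_k}$. These exponents, together with $\sum_k n_k=\ell$, determine all the $n_k$. Hence the map is injective.

*The Wronskian isomorphism.* Put $\mathrm{Alt}=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\sigma$. Embed $\bigwedge^m\operatorname{Sym}^{\ell+m-1}E$ in the polynomial ring by
$$w_1\wedge\dots\wedge w_m\mapsto\mathrm{Alt}(w_1\otimes\dots\otimes w_m).$$
This is equivariant. It is injective because distinct basis wedges go to non-zero polynomials with disjoint supports. For symmetric $F$, the Vandermonde formula gives
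$$\zeta(F)=\mathrm{Alt}\Big(F\prod_jX_j^{m-j}Y_j^{j-1}\Big)=F\prod_{i<j}(X_iY_j-X_jY_i).$$
Multiplication by this non-zero product is injective. Each of its $m(m-1)/2$ factors is scaled by $\det g$ under $g\in\mathrm{GL}_2(K)$, which gives the required equivariance. ∎

## 4. Proof of Theorem C

### Set-up

Put $\lambda=(r+1,1^c)$ and $\ell=q+c$. Let $y_0,\dots,y_\ell$ be the usual basis of $V$. In $\operatorname{Sym}^\ell E$ we have $y_j=X^{\ell-j}Y^j$. In $\operatorname{Sym}_\ell E$, $y_j$ is the sum of all tensors with $j$ factors $Y$ and $\ell-j$ factors $X$.

Write $w\mapsto[w]$ for the equivariant map $\bigwedge^kV\to K[Z]$ that takes a basis wedge to the corresponding minor. By (1), $\nabla^\lambda V$ is a quotient of
$$T=\textstyle\bigwedge^{c+1}V\otimes V^{\otimes r}.$$
Dualising this statement for $V^*$ makes $\Delta^\lambda V$ a submodule of $T$.

The weights of the diagonal torus on $T$ are of the form $n-2j$ with $0\le j\le n$. We call $j$ the *depth*. These characters are distinct because $|K|-1>2n$, so isomorphisms preserve depth. The depth $0$ space of $T$ is spanned by
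$$v=P\otimes y_0^{\otimes r},\qquad P=y_0\wedge\dots\wedge y_c .$$

The products (1) are non-zero, so both extreme weights $\pm n$ occur in $\nabla^\lambda V$ and in $\nabla^\lambda V^*$. Thus the depth $0$ space of $\Delta^\lambda V$ is spanned by $v$. That of $\nabla^\lambda V$ is spanned by the image $[P][y_0]^r$, which we also call $v$.

Let $u$ be the substitution $X\mapsto X+\gamma Y$, $Y\mapsto Y$. It acts as $\sum_{k=0}^n\gamma^kf_k$, where $f_k$ raises depth by $k$. Since $|K|>n$, interpolation shows that each $f_k$ preserves submodules and commutes with homomorphisms between our modules. We may therefore treat $\gamma$ as an indeterminate.

We identify $\operatorname{Sym}^\ell E$ with the polynomials in $x=X/Y$ of degree at most $\ell$. Then $y_j=x^{\ell-j}$, and $u$ is the translation $x\mapsto x+\gamma$.

### Step 1: reduction to one pair

Let $\nu$ be the order of vanishing of $uv-v$ at $\gamma=0$. It is an isomorphism invariant.

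First let $V=\operatorname{Sym}_\ell E$. Then $f_1y_j=(j+1)y_{j+1}$, and $c+1=1$ in $K$. So
$$f_1v=(y_0\wedge\dots\wedge y_{c-1}\wedge y_{c+1})\otimes y_0^{\otimes r}+P\otimes f_1(y_0^{\otimes r}).$$
Only the first term involves $y_{c+1}$, and it is non-zero both in $T$ and in $\nabla^\lambda V$. Hence $\nu=1$ for these four modules.

Now let $V=\operatorname{Sym}^\ell E$. Modulo $\gamma^q$, translation fixes $x^q$, so it acts unitriangularly on the span of $x^q,\dots,x^{q+c}$. Thus
$$uP\equiv P,\qquad uy_0\equiv y_0+\gamma^cy_c\pmod{\gamma^q}. \tag{3}$$
In $\Delta^\lambda V$ this gives $uv\equiv P\otimes(y_0+\gamma^cy_c)^{\otimes r}$, so $\nu=c$. In $\nabla^\lambda V$ the $r$th power is a Frobenius power, so
$$uv\equiv[P]\big([y_0]^r+\gamma^{ab}[y_c]^r\big)\pmod{\gamma^q}.$$
Here $\nu\ge\min(q,ab)>b$.

So $\nu$ separates the four modules built from $\operatorname{Sym}^\ell E$ from the four built from $\operatorname{Sym}_\ell E$. The latter four are the duals of the former. Among the former, $\nu$ separates every pair except possibly
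$$N=\nabla^{(a+1,1^b)}\operatorname{Sym}^{q+b}E,\qquad N'=\nabla^{(b+1,1^a)}\operatorname{Sym}^{q+a}E .$$
It remains to prove that $N\not\cong N'$.

### Step 2: the last pair

From now on, work modulo $\gamma^b$. We ask whether there are a vector $\xi$ **of depth $b$** and a $K$-linear form $\varphi$ such that
$$\varphi(\xi)=1,\qquad u\xi=\xi,\qquad\varphi\circ u=\varphi. \tag{4}$$
The answer is an isomorphism invariant.

**Such a pair exists for $N'$.** Take $\xi=[P][y_1]^b$. It has depth $b$, and $u$ fixes it by (3) and the Frobenius identity.

Order the basis of $V$ as $y_1,y_0,y_2,\dots,y_\ell$. The coefficient of $y_1$ in $uy_0$ is $\ell\gamma=0$, so the matrix $U$ of $u$ is lower unitriangular in this order. Hence $[C]_U=[C]_I$ for every $C$, where $I$ is the identity matrix.

By (1), evaluation at $Z=I$ is therefore a $u$-invariant linear form on $N'$. Its value on $\xi$ is $\pm1$. Adjusting the sign gives (4).

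**No such pair exists for $N$.** Here $b$ divides $\ell=q+b$, and $u$ fixes $x^b$. So $u$ preserves each summand of
$$V=Kx^\ell\oplus\bigoplus_{0\le i<\ell/b}J_i,\qquad J_i=x^{bi}\langle1,x,\dots,x^{b-1}\rangle .$$
Grade $N$ by the number of tableau entries in each $J_i$. This multigrading comes from $K[Z]$, is compatible with depth, and is preserved by $u$.

Suppose that (4) holds. Replacing $\xi$ by a multiple of a homogeneous component not killed by $\varphi$, we may assume that $\xi$ is homogeneous.

*Claim: the degree $k$ of $\xi$ in any one $J_i$ is divisible by $b$.*

Identify $J_i$ with $K[x]/(x^b)$. Modulo $\gamma^b$, $u$ acts on it as the ring automorphism $x\mapsto x+\gamma$. For a new indeterminate $\tau$, let $h(\tau)$ be multiplication by $\tau+x$ on $J_i$, and the identity on the other summands of $V$. Then
$$u\,h(\tau)=h(\tau+\gamma)\,u.$$

By multilinearity of minors, $h(\tau)$ acts on $N\otimes K[\tau]$. The polynomial $\pi(\tau)=\varphi(h(\tau)\xi)\in K[\tau]$ is monic of degree $k$. By (4),
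$$\pi(\tau)=\varphi\big(u\,h(\tau)\xi\big)=\varphi\big(h(\tau+\gamma)\,u\xi\big)=\pi(\tau+\gamma).$$
Comparing terms of total degree $k$ gives $(\tau+\gamma)^k\equiv\tau^k\pmod{\gamma^b}$. If $k=p^ek'>0$ with $p\nmid k'$, the left side contains the term $k'\gamma^{p^e}\tau^{k-p^e}$. So $p^e\ge b$, which proves the claim.

Since $\xi\ne0$, some tableau $t$ of shape $(a+1,1^b)$ has the same multidegree and depth as $\xi$. Each of its $a+1$ columns contains $x^\ell$ at most once. So the number of its other entries is at least $b$ and at most $a+b+1<2b$.

By the claim, there are exactly $b$ other entries, and they lie in a single $J_i$. Thus every column contains $x^\ell$, and the rest of the first column consists of $x^{bi},\dots,x^{bi+b-1}$. The tableau of depth $0$ has $x^q,\dots,x^{q+b-1}$ in these places. So $t$ has depth $b(q-bi)$. This is a multiple of $b^2$, whereas $\xi$ has depth $b$, a contradiction.

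Hence $N\not\cong N'$, and Theorem C follows. ∎

## 5. Two complements

**Corollary.** *Let $K$ have characteristic $p$, let $p\le a<b$ be powers of $p$, and suppose that $|K|>2ab+1$. Then*
$$\operatorname{Sym}^a\operatorname{Sym}^bE\not\cong\operatorname{Sym}^b\operatorname{Sym}^aE$$
*as $\mathrm{SL}_2(K)$-modules.*

*Proof.* Put $q=0$ in the set-up and in Step 2. Then $n=ab$ and $\dim V=c+1$, so $[P]=\pm\det Z$ is invariant under $\mathrm{SL}_2(K)$. This replaces the one use of (3), and the rest of Step 2 needs only that $b$ divides $q$. So $N\not\cong N'$. By (1), $N\cong\operatorname{Sym}^a\operatorname{Sym}^bE$ and $N'\cong\operatorname{Sym}^b\operatorname{Sym}^aE$. ∎

Thus the "possible exceptions" in the last proposition of [MW, §6.2] never occur. The eight modules considered there form exactly six isomorphism classes for every prime $p$.

**The gap in the original proof of Theorem C.** In [MW, §§6.3–6.4], $N$ and $N'$ are separated using the assertion that, in our notation,
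$$f_{(r-1)q}\,v=0\quad\text{in}\quad\nabla^{(r+1,1^c)}\operatorname{Sym}^{q+c}E.$$
This fails for both modules when $p=2$, $\{r,c\}=\{2,4\}$ and $q\ge16$. Indeed,
$$uv=\pm\Big[\bigwedge_{k=0}^c(x^{q+k}+\gamma^qx^k)\Big]\cdot[uy_0]^r .$$
The exponents of $\gamma$ in the first factor are exactly $0,q,\dots,(c+1)q$. Those in the second are $0,8,rq,rq+8$. Since $r-1\le c+1$, the coefficient of $\gamma^{(r-1)q}$ is a single product of non-zero polynomials, so it is non-zero. Step 2 covers these cases along with all the others, so the theorem of [MW] is true as stated.
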